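\documentclass[a4paper,10pt,fleqn]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Non-local problems via two-point exchanges]{Non-local, non-linear initial value problems\\ via two-point exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K55, 35K65, 35R11}
\keywords{Non-linear diffusion, jump kernels, monotone schemes}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dt}{\partial_t}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\R^N}}
\newcommand{\XX}{{\R^{2N}}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\BVb}{BV(\X)\cap L^\infty(\X)}

\begin{document}

\begin{abstract}
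We give a short proof of the theorem of Karch, Kassmann and Krupski on the well-posedness of non-local diffusion equations whose jump kernel depends on the solution. Solutions are obtained by iterating one order-preserving map, defined through a scalar equation for the exchange of mass between two points. No auxiliary evolution problem has to be solved and no fixed point theorem or semigroup theory is used. The Lipschitz assumption of the original theorem turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

In a non-local diffusion, mass passes directly between distant points, from the higher density to the lower one. For the fractional heat equation the rate of this exchange is linear in the difference of the densities. For the fractional porous medium equation and the fractional $p$-Laplacian it is not. Karch, Kassmann and Krupski~\cite{KKK} found structural conditions which cover a large class of such models, of order less than one, and proved that they lead to a well-posed Cauchy problem.

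In this paper we prove their theorem by reducing the construction of solutions to the case of a space with two points, where the intermediate value theorem is enough.

\subsection*{Statement of the problem}
We are concerned with the problem
\begin{equation}\label{pns}
 \dt u+\Lap_uu=0\quad\text{on $[0,\infty)\times\X$},\qquad u(0)=u_0,
\end{equation}
in which
\begin{equation*}
 (\Lap_vu)(x)=\int_\X\big[u(x)-u(y)\big]\rho\big(v(x),v(y);x,y\big)\,dy .
\end{equation*}

\begin{definition}\label{def:kernel}
A \emph{continuous jump kernel} is a function $\rho:\R^2\times\XX\to\R$ with the following properties, for almost every $(x,y)$:
\begin{description}
 \item[(A1)] $\rho$ is Borel measurable and $\rho\geq0$;
 \item[(A2)] $\rho(a,b;x,y)=\rho(b,a;y,x)$;
 \item[(A3)] $(a-b)\rho(a,b;x,y)\geq(c-d)\rho(c,d;x,y)$ if $a\geq c\geq d\geq b$;
 \item[(A4)] $\rho(a,b;x,y)=\rho\big(a,b;|x-y|\big)$;
 \item[(A5)] for each $R>0$ we have $\rho(a,b;x,y)\leq m_R\big(|x-y|\big)$ for $|a|,|b|\leq R$, where
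 \begin{equation*}
  \qquad K_R=\int_\X\big(1\wedge|z|\big)m_R\big(|z|\big)\,dz<\infty;
 \end{equation*}
 \item[(A6$'$)] $\rho$ is continuous in $(a,b)$.
\end{description}
\end{definition}

\begin{remark}
The \emph{homogeneous jump kernels} of~\cite{KKK} are the continuous jump kernels which satisfy, in addition, a local Lipschitz estimate in $(a,b)$ away from the line $a=b$. We never use this estimate.
\end{remark}

By continuity, the conditions need only be tested on rational values of $a,b,c,d,R$. After setting $\rho=0$ on one null set of distances $|x-y|$, we may therefore assume that they hold everywhere.

\subsection*{Main results}
The next two statements contain Theorem~1.5 and Corollary~1.6 of~\cite{KKK}. Very weak solutions are understood as in that paper, see Definition~\ref{def:solution}.

\begin{theorem}\label{thm:main}
Suppose $\rho$ is a continuous jump kernel and $u_0\in\BVb$. There is exactly one very weak solution $u$ of problem~\eqref{pns} in the class $L^\infty\big([0,\infty),\BVb\big)$. It belongs to $W^{1,\infty}\big([0,\infty),L^1(\X)\big)$, hence to $W^{1,1}_\loc\big([0,\infty),L^1(\X)\big)$, and
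\begin{itemize}
 \item $\int_\X u(t)\,dx=\int_\X u_0\,dx$ for all $t\geq0$;
 \item $t\mapsto\|u(t)\|_p$ is non-increasing on $[0,\infty)$ for each $p\in[1,\infty]$;
 \item $u_0\geq0$ a.e.\ implies $u(t)\geq0$ a.e.\ for all $t\geq0$.
\end{itemize}
If $\widetilde u$ is the solution starting from $\widetilde u_0\in\BVb$, then for all $t\geq0$
\begin{equation*}
 \|u(t)-\widetilde u(t)\|_1\leq\|u_0-\widetilde u_0\|_1,
\end{equation*}
and $u_0\geq\widetilde u_0$ a.e.\ implies $u(t)\geq\widetilde u(t)$ a.e.
\end{theorem}

\begin{corollary}\label{cor:main}
If $u_0$ merely belongs to $L^1(\X)\cap L^\infty(\X)$, there is a very weak solution $u\in C\big([0,\infty),L^1(\X)\big)$ which conserves mass, satisfies $\|u(t)\|_p\leq\|u_0\|_p$ for all $p\in[1,\infty]$ and $t\geq0$, and is non-negative whenever $u_0$ is.
\end{corollary}

\subsubsection*{Strategy of the proof of Theorem~\ref{thm:main}}
To advance by a time step $\tau$, we let each pair of points $x,y$ perform one implicit Euler step as if no other points existed. We then average the resulting values at $x$ over all partners $y$. The two-point step is order-preserving and conservative, however large or rough the kernel is, and the average $T_\tau$ inherits both properties. Consequently, $T_\tau$ is an $L^1$-contraction and does not increase the $BV$-norm. Its iterates are thus compact, and dominated convergence shows that their limit solves~\eqref{pns}. Uniqueness and all the inequalities of the theorem come from a single comparison estimate.

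\subsection*{Relation to earlier work}
\subsubsection*{Known proofs}
The only earlier proof that we know of for general homogeneous jump kernels is the one in~\cite{KKK}. There the kernel is cut off near $x=y$ and near $a=b$, and a separate theory is developed for the truncated equation. It consists of Lipschitz estimates in $L^1\cap L^\infty$, local existence by the Banach fixed point theorem, $L^p$-estimates, continuation, and $L^1$- and $BV$-estimates for classical solutions. The cut-offs are then removed with the Aubin--Lions--Simon lemma and three nested passages to the limit.

Other methods have been applied to related equations. For the porous medium structure, del Teso, Endal and Jakobsen~\cite{dTEJ} treat continuous non-linearities and general symmetric L\'evy measures. For non-local conservation laws with a locally Lipschitz monotone two-point flux and a finite range of interaction, Du, Huang and LeFloch~\cite{DHL} construct solutions by finite differences under a CFL condition. Kov\'acs and V\'aghy~\cite{KV} do so by solving a stationary non-local equation and applying the Crandall--Liggett theorem.

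\subsubsection*{Borrowed ideas}
From~\cite{KKK} we take the $BV$ setting with estimate~\eqref{eq:bv}, the symmetrization~\eqref{eq:sym}, the use of a Kato inequality for uniqueness and the density argument for Corollary~\ref{cor:main}. All of these are proved below. The route from a monotone conservative scheme to a $BV$ solution is that of Crandall and Majda~\cite{CM}, and inequality~\eqref{eq:CT} is the lemma of Crandall and Tartar~\cite{CT}. Averaging independent implicit substeps is known as parallel or additive operator splitting~\cite{LNT,WRV}. The closest relatives of $T_\tau$ are lattice schemes in image processing, which average solutions of two-pixel or four-pixel problems so as to handle singular diffusivities without regularization~\cite{SWBMW,WWS}.

\subsubsection*{New ingredient}
Our contribution is to apply such a splitting to the continuum of all pairs of points and to use it as an existence proof. The elementary Lemmas~\ref{lemma:pair} and~\ref{lemma:step} then replace both cut-offs and the whole theory of the truncated equation. There is no spatial grid and no restriction on the time step. Beyond basic real analysis, we quote only the two textbook facts on $BV$ functions stated in Section~\ref{sec:flux}.

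\subsection*{Outline}
Section~\ref{sec:flux} expresses the assumptions in terms of a flux. Section~\ref{sec:pair} introduces the map $T_\tau$. The main results are proved in Section~\ref{sec:solutions}, and Section~\ref{sec:examples} contains two illustrations.

\section{Non-linear flux}\label{sec:flux}

We use the following facts, see~\cite[Lemma~14.37, Theorem~14.53]{Leoni} and~\cite[Theorem~3.23]{AFP}.
\begin{description}
 \item[(BV1)] A function $v\in L^1(\X)$ lies in $BV(\X)$ if and only if
 \begin{equation*}
  \qquad\|v\|_{BV}:=2\|v\|_1+\sup_{z\neq0}\frac{\|v(\cdot+z)-v\|_1}{|z|}<\infty .
 \end{equation*}
 This norm is equivalent to the usual one and it bounds the total variation of each measure $\partial_{x_i}v$.
 \item[(BV2)] A sequence which is bounded in $BV\big((0,S)\times\X\big)$ for every $S>0$ has a subsequence converging almost everywhere in $(0,\infty)\times\X$.
\end{description}
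Since $\|v(\cdot+z)-v\|_1\leq\big(1\wedge|z|\big)\|v\|_{BV}$, the substitution $y=x+z$ gives
\begin{equation}\label{eq:bv}
 \iint_\XX\big|v(x)-v(y)\big|\,m_R\big(|x-y|\big)\,dy\,dx\leq K_R\|v\|_{BV}.
\end{equation}
If $F\in L^1(\XX)$ satisfies $F(x,y)=-F(y,x)$ and $\phi\in L^\infty(\X)$, then exchanging $x$ and $y$ shows that
\begin{equation}\label{eq:sym}
 \iint_\XX F(x,y)\phi(x)\,dy\,dx=\frac12\iint_\XX F(x,y)\big[\phi(x)-\phi(y)\big]\,dy\,dx.
\end{equation}

We define the \emph{flux} by
\begin{equation*}
 J(a,b;r)=(a-b)\rho(a,b;r),\qquad J_v(x,y)=J\big(v(x),v(y);|x-y|\big),
\end{equation*}
so that $(\Lap_vv)(x)=\int_\X J_v(x,y)\,dy$. The distance $r$ is omitted when it is fixed. By (A5) and~\eqref{eq:bv},
\begin{equation}\label{eq:L1}
 \|\Lap_vv\|_1\leq\|J_v\|_{L^1(\XX)}\leq K_R\|v\|_{BV}\qquad\text{if $\|v\|_\infty\leq R$}.
\end{equation}

\begin{lemma}\label{lemma:flux}
The flux is continuous in $(a,b)$, satisfies $J(a,b)=-J(b,a)$, and is non-decreasing in $a$ and non-increasing in $b$.
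\end{lemma}
\begin{proof}
Continuity follows from (A6$'$) and antisymmetry from (A2) and (A4). Fix $b$. By (A3), the function $a\mapsto J(a,b)$ is non-decreasing on $[b,\infty)$, and $a\mapsto J(b,a)=-J(a,b)$ is non-increasing on $(-\infty,b]$. Thus $J$ is non-decreasing in $a$ on the whole line. Antisymmetry gives the monotonicity in $b$.
\end{proof}

The following is a one-sided form of~\cite[Theorem~2.6]{KKK}.

\begin{lemma}[Kato inequality]\label{lemma:kato}
If each of the functions $u,v$ either belongs to $\BVb$ or is constant, then
\begin{equation*}
 \int_{\{u>v\}}(\Lap_uu-\Lap_vv)\,dx\geq0 .
\end{equation*}
\end{lemma}
\begin{proof}
Let $E=\{u>v\}$. The function $F=J_u-J_v$ is antisymmetric. It is integrable by~\eqref{eq:L1} and because constants have zero flux. By~\eqref{eq:sym} with $\phi=\mathbf 1_E$, the integral equals $\int_E\int_{\X\setminus E}F(x,y)\,dy\,dx$. For $x\in E$ and $y\notin E$ we have $u(x)>v(x)$ and $u(y)\leq v(y)$, so $F(x,y)\geq0$ by Lemma~\ref{lemma:flux}.
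\end{proof}

\section{Two-point exchanges}\label{sec:pair}

Put $\gamma(r)=e^{-\pi r^2}$. All that matters is that $\gamma>0$ and $\int_\X\gamma\big(|z|\big)\,dz=1$. Take two points at distance $r$ which carry the values $a$ and $b$. For $\tau>0$, their new values $a'$ and $b'$ are defined by the implicit Euler step
\begin{equation}\label{eq:pair}
 a'=a-\frac{\tau}{\gamma(r)}J(a',b';r),\qquad b'=b-\frac{\tau}{\gamma(r)}J(b',a';r).
\end{equation}
The step has length $\tau/\gamma(r)$ because this pair will enter an average with the weight $\gamma(r)$.

\begin{lemma}\label{lemma:pair}
System~\eqref{eq:pair} has exactly one solution $(a',b')$. The functions
\begin{equation*}
 H^\tau(a,b;r)=a',\qquad J^\tau(a,b;r)=J(a',b';r)
\end{equation*}
are Borel measurable, and for each $r$
\begin{enumerate}
 \item[(i)] $H^\tau$ is non-decreasing in both $a$ and $b$, and $H^\tau(a,a)=a$;
 \item[(ii)] $J^\tau(a,b)=-J^\tau(b,a)$ and $|J^\tau(a,b)|\leq|J(a,b)|$;
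 \item[(iii)] $J^{\tau_n}(a_n,b_n)\to J(a,b)$ whenever $\tau_n\to0$ and $(a_n,b_n)\to(a,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sum of the two equations reads $a'+b'=a+b$. The system is therefore equivalent to $b'=a+b-a'$ and $G(a')=0$, where
\begin{equation*}
 G(w)=w-a+\frac{\tau}{\gamma(r)}J(w,a+b-w;r).
\end{equation*}
By Lemma~\ref{lemma:flux}, $G(w)-w$ is continuous and non-decreasing in $w$. Hence $G$ is an increasing bijection of $\R$ and has exactly one zero. Measurability follows because $a'<w$ if and only if $G(w)>0$.

(i) For fixed $w$, the value $G(w)$ is non-increasing in both $a$ and $b$, so the zero of $G$ is non-decreasing in both. If $a=b$ then $G(a)=0$.

(ii) By uniqueness, exchanging $a$ and $b$ exchanges $a'$ and $b'$, which gives the antisymmetry. By (i), both $a'=H^\tau(a,b)$ and $b'=H^\tau(b,a)$ lie in $[a\wedge b,a\vee b]$. Lemma~\ref{lemma:flux} now yields $|J(a',b')|\leq J(a\vee b,a\wedge b)=|J(a,b)|$.

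(iii) By~\eqref{eq:pair} and (ii), $|a_n'-a_n|=|b_n'-b_n|\leq\tau_n|J(a_n,b_n)|/\gamma(r)\to0$. Thus $(a_n',b_n')\to(a,b)$, and $J$ is continuous.
\end{proof}

For $v\in L^\infty(\X)$ we define
\begin{equation}\label{eq:T1}
 (T_\tau v)(x)=\int_\X H^\tau\big(v(x),v(y);|x-y|\big)\,\gamma\big(|x-y|\big)\,dy .
\end{equation}
The first equation in~\eqref{eq:pair} says that $\gamma H^\tau=\gamma a-\tau J^\tau$. With $J^\tau_v$ defined in the same way as $J_v$, we thus also have
\begin{equation}\label{eq:T2}
 (T_\tau v)(x)=v(x)-\tau\int_\X J^\tau_v(x,y)\,dy .
\end{equation}

\begin{lemma}\label{lemma:step}
If $\tau>0$, $v\in BV(\X)$ and $\|v\|_\infty\leq R$, then
\begin{equation*}
 \|T_\tau v\|_\infty\leq R,\qquad\|T_\tau v-v\|_1\leq\tau K_R\|v\|_{BV},\qquad\|T_\tau v\|_{BV}\leq\|v\|_{BV}.
\end{equation*}
\end{lemma}
\begin{proof}
By~\eqref{eq:T1} and Lemma~\ref{lemma:pair}(i), the map $T_\tau$ preserves order, fixes constants and commutes with translations. This gives the first estimate. The second one follows from~\eqref{eq:T2}, Lemma~\ref{lemma:pair}(ii) and~\eqref{eq:L1}. Moreover, $\int T_\tau v\,dx=\int v\,dx$, by~\eqref{eq:sym} with $F=J_v^\tau$ and $\phi=1$.

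Now let $w\in\BVb$. By (BV1), the functions $v\vee w$ and $v\wedge w$ are in the same space, so $T_\tau$ preserves their integrals too. Both $T_\tau v$ and $T_\tau w$ lie between $T_\tau(v\wedge w)$ and $T_\tau(v\vee w)$, hence
\begin{equation}\label{eq:CT}
 \|T_\tau v-T_\tau w\|_1\leq\int_\X\big[T_\tau(v\vee w)-T_\tau(v\wedge w)\big]\,dx=\|v-w\|_1 .
\end{equation}
The choices $w=0$ and $w=v(\cdot+z)$ give the third estimate.
\end{proof}

\section{Existence and uniqueness of solutions}\label{sec:solutions}

\subsection*{Notions of solutions}
As usual, $L^\infty\big([0,\infty),\BVb\big)$ consists of the measurable functions $u(t,x)$ for which $\|u(t)\|_{BV}+\|u(t)\|_\infty$ is essentially bounded.

\begin{definition}\label{def:solution}
A \emph{very weak solution} of~\eqref{pns} is a function $u\in L^\infty\big([0,\infty)\times\X\big)$ such that $u(t)\to u_0$ in $L^1_\loc(\X)$ as $t\to0$ and
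\begin{equation}\label{eq:weak}
 \int_0^\infty\!\!\int_\X u\,(\dt\psi-\Lap_u\psi)\,dx\,dt=0\quad\text{for all $\psi\in C_c^\infty\big((0,\infty)\times\X\big)$}.
\end{equation}
We call it \emph{strong} if it belongs to $L^\infty\big([0,\infty),\BVb\big)$.
\end{definition}

The integral converges by~\eqref{eq:bv} applied to $\psi(t)$. In~\cite{KKK}, strong solutions are also required to be continuous in time. The next lemma shows that this is automatic.

\begin{lemma}\label{lemma:integral}
A function $u\in L^\infty\big([0,\infty),\BVb\big)$ is a strong solution if and only if, after a modification on a null set,
\begin{equation}\label{eq:integral}
 u(t,x)=u_0(x)-\int_0^t(\Lap_uu)(s,x)\,ds\quad\text{for a.e.\ $x$ and all $t\geq0$}.
\end{equation}
In this case $u\in W^{1,\infty}\big([0,\infty),L^1(\X)\big)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:L1} we have $\Lap_uu\in L^\infty\big([0,\infty),L^1(\X)\big)$, so~\eqref{eq:integral} implies the last claim. For almost every $t$, estimate~\eqref{eq:bv} allows us to apply~\eqref{eq:sym} twice, which gives
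\begin{equation*}
 \int_\X u\,\Lap_u\psi\,dx=\frac12\iint_\XX J_u(x,y)\big[\psi(x)-\psi(y)\big]\,dy\,dx=\int_\X\psi\,\Lap_uu\,dx .
\end{equation*}
Therefore~\eqref{eq:weak} says that $w=u+\int_0^t\Lap_uu\,ds$ satisfies $\dt w=0$ in the sense of distributions, that is, $w$ agrees almost everywhere with a function of $x$ alone. Since $\|w(t)-u(t)\|_1=O(t)$, the initial condition says that this function is $u_0$.
\end{proof}

From now on a strong solution is identified with its representative~\eqref{eq:integral}.

\subsection*{Convergence of the iterates}

\begin{theorem}[Existence]\label{thm:existence}
Problem~\eqref{pns} has a strong solution for each $u_0\in\BVb$.
\end{theorem}
\begin{proof}
Fix $R>\|u_0\|_\infty$, let $M=\|u_0\|_{BV}$ and put
\begin{equation*}
 u^\tau(t)=(T_\tau)^{\lfloor t/\tau\rfloor}u_0 .
\end{equation*}
By Lemma~\ref{lemma:step} we have $\|u^\tau(t)\|_\infty\leq R$ and $\|u^\tau(t)\|_{BV}\leq M$. On $(0,S)\times\X$, the $L^1$-norm of $u^\tau$ and the total variation of each $\partial_{x_i}u^\tau$ are thus at most $SM$. The total variation of $\dt u^\tau$ is at most $SK_RM$, because $u^\tau$ makes at most $S/\tau$ jumps in time, each of $L^1$-norm at most $\tau K_RM$. By (BV2), $u^\tau$ converges almost everywhere to a function $u$ along a sequence $\tau\to0$. For almost every $t$ we then have $u^\tau(t)\to u(t)$ a.e.\ in $\X$, so $\|u(t)\|_\infty\leq R$ and, by the Fatou lemma, $\|u(t)\|_{BV}\leq M$.

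Fix such a $t$ and let $\phi\in C_c^\infty(\X)$. Summing~\eqref{eq:T2} over the time steps and using~\eqref{eq:sym}, we get
\begin{multline*}
 \int_\X\big(u^\tau(t)-u_0\big)\phi\,dx\\
 =-\frac12\int_0^{\tau\lfloor t/\tau\rfloor}\!\!\iint_\XX J^\tau_{u^\tau(s)}(x,y)\big[\phi(x)-\phi(y)\big]\,dy\,dx\,ds .
\end{multline*}
By Lemma~\ref{lemma:pair}(iii), $J^\tau_{u^\tau(s)}(x,y)\to J_{u(s)}(x,y)$ for almost every $(s,x,y)$. By Lemma~\ref{lemma:pair}(ii), the integrand on the right is bounded in absolute value by
\begin{equation*}
 2R\,m_R\big(|x-y|\big)\big|\phi(x)-\phi(y)\big|,
\end{equation*}
which is integrable over $(0,t)\times\XX$ by~\eqref{eq:bv}. We pass to the limit on both sides by dominated convergence. Since $u(s)\in BV(\X)$ for almost every $s$, we may use~\eqref{eq:sym} again to obtain
\begin{equation*}
 \int_\X\big(u(t)-u_0\big)\phi\,dx=-\int_0^t\!\int_\X\phi\,\Lap_uu\,dx\,ds .
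\end{equation*}
As $\phi$ is arbitrary, the two sides of~\eqref{eq:integral} agree for almost every $(t,x)$. Lemma~\ref{lemma:integral} shows that $u$ is a strong solution.
\end{proof}

\subsection*{Comparison of strong solutions}

\begin{theorem}\label{thm:comparison}
Let each of $u,v$ be a strong solution or a constant, with initial values such that $(u_0-v_0)^+\in L^1(\X)$. Then $t\mapsto\int_\X\big(u(t)-v(t)\big)^+dx$ is non-increasing on $[0,\infty)$.
\end{theorem}
\begin{proof}
Both functions satisfy~\eqref{eq:integral}, so for almost every $x$ they are locally absolutely continuous in $t$. The chain rule for the positive part gives
\begin{equation*}
 (u-v)^+(t,x)=(u_0-v_0)^+(x)-\int_0^t\big[\mathbf 1_{\{u>v\}}(\Lap_uu-\Lap_vv)\big](s,x)\,ds .
\end{equation*}
We integrate in $x$, exchange the integrals, which~\eqref{eq:L1} permits, and apply Lemma~\ref{lemma:kato} for almost every $s$.
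\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence and regularity in time are given by Theorem~\ref{thm:existence} and Lemma~\ref{lemma:integral}. Mass is conserved by~\eqref{eq:integral}, since $\int_\X\Lap_uu\,dx=0$ by~\eqref{eq:sym} with $\phi=1$.

Theorem~\ref{thm:comparison} for the pair $(\widetilde u,u)$ gives the comparison principle and, with $\widetilde u=0$, the preservation of sign. Adding the same statement for the pair $(u,\widetilde u)$, we get the $L^1$-contraction and hence uniqueness.

Finally, let $k\geq0$. Theorem~\ref{thm:comparison} for the pairs $(u,k)$ and $(-k,u)$ shows that $\int_\X\big(|u(t)|-k\big)^+dx$ is non-increasing in $t$. The choice $k=0$ settles the case $p=1$. The choice $k=\|u(s)\|_\infty$ gives $\|u(t)\|_\infty\leq\|u(s)\|_\infty$ for $t\geq s$. For $1<p<\infty$ we use the identity
\begin{equation*}
 \|u(t)\|_p^p=p(p-1)\int_0^\infty k^{p-2}\int_\X\big(|u(t)|-k\big)^+dx\,dk .\qedhere
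\end{equation*}
\end{proof}

\subsection*{Bounded integrable initial data}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Standard mollification gives $u_0^n\in\BVb$ such that $u_0^n\to u_0$ in $L^1(\X)$, $\|u_0^n\|_p\leq\|u_0\|_p$ for all $p$, and $u_0^n\geq0$ if $u_0\geq0$. By the $L^1$-contraction, the corresponding solutions $u^n$ converge in $L^1(\X)$, uniformly in $t$, to some $u\in C\big([0,\infty),L^1(\X)\big)$ with $u(0)=u_0$. Conservation of mass, the $L^p$-bounds and the sign pass to this limit. Along a subsequence we also have $u^n\to u$ for almost every $(t,x)$. Written as an integral in $(t,x,y)$, the non-local term in~\eqref{eq:weak} for $u^n$ has the integrable majorant $R\,m_R\big(|x-y|\big)|\psi(t,x)-\psi(t,y)|$, where $R>\|u_0\|_\infty$. By (A6$'$) and dominated convergence, $u$ satisfies~\eqref{eq:weak}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection*{Linear kernels}
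If $\rho(a,b;r)=\mu(r)$, system~\eqref{eq:pair} can be solved explicitly and
\begin{equation*}
 J^\tau(a,b;r)=(a-b)\,\frac{\mu(r)\gamma(r)}{\gamma(r)+2\tau\mu(r)} .
\end{equation*}
The fraction increases to $\mu(r)$ as $\tau\downarrow0$ and never exceeds $\gamma(r)/(2\tau)$. This shows how the two-point step damps the singularity at $r=0$ enough for the explicit step~\eqref{eq:T2} to preserve order.

\subsection*{Kernels without Lipschitz regularity}
Let $\alpha\in(0,1)$ and let $g:[0,\infty)\to[0,\infty)$ be continuous and non-decreasing. Then
\begin{equation*}
 \rho(a,b;x,y)=\frac{g\big(|a-b|\big)}{|x-y|^{N+\alpha}}
\end{equation*}
is a continuous jump kernel. Indeed, (A3) holds because $s\mapsto sg(s)$ is non-decreasing, (A5) holds with $m_R(r)=g(2R)r^{-N-\alpha}$, and the other conditions are immediate. If $g$ is not locally Lipschitz on $(0,\infty)$, for instance $g(s)=1+\sqrt{(s-1)^+}$, this kernel is covered by Theorem~\ref{thm:main} but not by the assumptions of~\cite{KKK}.

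\end{document}
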